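\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\title[Isomorphisms of finite pointed Hopf algebras]
{Isomorphisms and linear parameters of finite pointed Hopf algebras with abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\pf}{\medskip\noindent{\sc Proof: }}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\id{\operatorname{id}}
\newcommand\ad{\operatorname{ad}}
\newcommand\gr{\operatorname{gr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sg{\operatorname{sg}}
\newcommand\het{\operatorname{ht}}
\newcommand\ot{\otimes}
\newcommand\lh{\leftharpoonup}
\newcommand\eps{\varepsilon}
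\newcommand\YDG{{}^{\Gamma}_{\Gamma}\mathcal{YD}}
\newcommand\D{\mathcal{D}}
\newcommand\G{\Gamma}
\newcommand\cT{\mathcal{T}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\sT{\mathsf{T}}
\newcommand\sw[1]{{}_{(#1)}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. The
finite-dimensional pointed Hopf algebras over $k$ with abelian group are
known. If the order of the group has no prime divisor $\leq 7$, they are the
Hopf algebras $u(\D,\lambda,\mu)$ of Andruskiewitsch and Schneider
\cite{AS2}. The list was completed by Angiono and Garc\'ia Iglesias
\cite{AG1}. In both constructions the parameters enter the relations through
a recursion, and it is not evident how they change under a symmetry of the
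Dynkin diagram. This question is raised in \cite{AS3} for the diagrams $A$,
$D$ and $E_6$, and answered in \cite[Theorem 5.1]{AS3} for type $A_n$ at roots
of unity of odd order. There the symmetry acts by polynomials of degree up to
$n$, followed by an inductively defined normalization.

Here we treat all finite-dimensional pointed Hopf algebras with abelian
group. We show that parameters can be read off from the trace of the regular
representation, and that every symmetry acts {\em linearly} on them when they
are attached to suitable relations. For the Hopf algebras
$u(\D,\lambda,\mu)$ we obtain closed formulas, which include the types $D_n$
and $E_6$ and linked diagrams.

\medskip

The parameters are defined as follows. Let $A$ be a finite-dimensional
pointed Hopf algebra with abelian group $\G$ and infinitesimal braiding $V$.
Then $A$ is a quotient of $T(V)\#k[\G]$. For $t\in T(V)$ let $\tr(t)$ be the
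trace of left multiplication by $t$ on $A$, divided by $\dim A$. Let $\mu_A$
be the linear form on $T(V)$ such that $\eps-\mu_A$ is the convolution inverse
of $\tr$. The parameters of $A$ are the values of $\mu_A$ on the relations of
the Nichols algebra $\mathfrak B(V)=T(V)/J$. For $u(\D,\lambda,\mu)$ and the
usual relations they turn out to be the $\lambda_{ij}$ and $\mu_\alpha$
(Lemma \ref{ASparameters}).

Let $M=J/(VJ+JV)$, and let $M_g^\eps$ be the space of $\G$-invariant elements
of $M$ of degree $g\in\G$. The group $\Aut(\G,V)$ acts linearly on
$$W(\G,V)=\Big(\bigoplus_{1\neq g\in\G}M_g^{\eps}\Big)^*.$$
The main result, Theorem \ref{main}, says that the Hopf algebras with given
$(\G,V)$ form a family $A(w)$, $w\in W(\G,V)$, with
$$\Isom(A(w'),A(w))=\{F\in\Aut(\G,V)\mid w'=w\circ F\}.$$
Thus isomorphism classes and automorphism groups are the orbits and
stabilizers of a linear representation which is computed from the Nichols
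algebra alone. There is no restriction on the diagram or on the roots of
unity. In Theorem \ref{Cartaniso} we make this explicit for
$u(\D,\lambda,\mu)$: the symmetries act by monomial matrices on parameters
$\xi_\alpha$ which are given by closed formulas in $\mu$. We do not obtain
closed formulas for the defining relations of $A(w)$.

The proof has two steps. By Theorem \ref{comparison} and its corollary the
parameters determine the Hopf algebra, and by Theorem \ref{existence} they can
be prescribed arbitrarily. We use three results which rest on the
classification of Nichols algebras of diagonal type: generation in degree one
\cite{A}, Theorem \ref{AKM} from \cite{AKM}, and Theorem \ref{AG} from
\cite{AG1}.

\medskip

The closest earlier result after \cite{AS3} is \cite[Theorem 5.3]{AG1} (see
also \cite{AAG}), which describes the isomorphism classes in terms of the
parameters of the recursive construction. In particular it is known that
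isomorphisms come from symmetries of $(\G,V)$. But those parameters do not
transform linearly, even in type $A_2$, as one sees from \cite{AS3} and the
comparison of parameters in the introduction of \cite{AAG}. What we add is the
intrinsic definition of the parameters, the linearity, and the formulas in
Cartan type. Explicit relations in types $B$ and $D$, for braidings of
Drinfeld--Jimbo type, were found recently in \cite{BGM}.

Several ideas are borrowed. The study of the leading term of the difference of
two deformations is standard in bialgebra cohomology \cite{DCY,MW}. Moving a
Hopf ideal by a linear form is the method of \cite{Ma,GM}, developed further
in \cite{AAGMV}. Traces were used as complete invariants of semisimple Hopf
algebras in \cite{DKS} and of Hopf cocycles in \cite{Me}.

\section{Finite pointed Hopf algebras with abelian group}

\subsection{Nichols algebras and their relations}

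For the basic notions see \cite{AS1}. By a {\em pair} $(\G,V)$ we mean a
finite abelian group $\G$ and an object $V\in\YDG$ whose Nichols algebra
$\mathfrak B(V)=T/J$, $T=T(V)$, is finite-dimensional. For $X\in\YDG$ let
$X_g^\chi$ be the part of degree $g$ on which $\G$ acts by the character
$\chi$, and put
$$X^0=\bigoplus_{g\neq1}X_g^\eps.$$
We have $V^\eps=0$, because a non-zero element of $V_g^\eps$ would generate a
polynomial ring in $\mathfrak B(V)$. Let
$$\cT=T\#k[\G],\qquad \cJ=J\#k[\G],\qquad \pi:\cT\to H=\cT/\cJ.$$
These spaces are graded by $\deg V=1$, $\deg\G=0$. We write $X(n)$ for the
component of degree $n$ of a graded space $X$, and $X_{<n}$, $X_{\leq n}$ for
the corresponding sums. For $t\in T(n)_g$, $n\geq1$, the comultiplication of
$\cT$ satisfies
\begin{equation}\label{Delta}
\Delta(t)\in t\ot1+g\ot t+\sum_{0<i<n}\cT(i)\ot T(n-i).
\end{equation}
Let $P_g(A)=\{a\in A\mid\Delta(a)=a\ot1+g\ot a\}$. Since $T/J$ is a Nichols
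algebra,
\begin{equation}\label{primitive}
P_g(H)=V_g\oplus k(1-g).
\end{equation}

Let $M=J/(VJ+JV)$. A {\em space of relations} is a graded Yetter-Drinfeld
submodule $Q\subset J$ which generates the ideal $J$, that is, which maps onto
$M$. It is {\em minimal} if $Q\to M$ is bijective.

\begin{Thm}\cite[Proposition 6.2]{AKM}\label{AKM}
If $M_g^\chi\neq0$, then $V_g^\chi=0$.
\end{Thm}

In \cite{AKM} this is stated for each of the defining relations of
\cite[Theorem 3.1]{A}. Their classes span $M$, which is in particular
finite-dimensional.

\subsection{Lifting ideals and isomorphisms}

A {\em lifting ideal} for $(\G,V)$ is a Hopf ideal $I\subset\cT$ with
$\gr I=\cJ$, where $\gr I$ is spanned by the components of highest degree of
the elements of $I$. We put $A_I=\cT/I$.

An {\em isomorphism of pairs} $F:(\G',V')\to(\G,V)$ consists of a group
isomorphism $\varphi:\G'\to\G$ and a linear isomorphism $V'\to V$ which maps
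$(V')_g^{\chi\varphi}$ onto $V_{\varphi(g)}^\chi$ for all $g,\chi$. It extends
to an isomorphism of graded Hopf algebras $F:\cT'\to\cT$ with $F(T')=T$ and
$F(J')=J$. In particular $\Aut(\G,V)$ acts linearly on $M^0$ and on
$W(\G,V)=(M^0)^*$. The next lemma is known, see \cite{AS2,AG1}.

\begin{Lem}\label{known}
\begin{enumerate}
\item Every finite-dimensional pointed Hopf algebra with abelian group is
isomorphic to some $A_I$.
\item Let $I',I$ be lifting ideals for $(\G',V')$ and $(\G,V)$. Restriction is
a bijection from the set $\Isom(A_{I'},A_I)$ of Hopf algebra isomorphisms to
the set of isomorphisms of pairs $F$ with $F(I')=I$.
\end{enumerate}
\end{Lem}
\pf (1) By \cite[Theorem 2]{A} the graded Hopf algebra of the coradical
filtration of such a Hopf algebra $A$ has the form $H$. Lift each $V_g$ to a
$\G$-submodule of $P_g(A)$. This gives a Hopf algebra map $\cT\to A$ whose
associated graded map is $\pi$.

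(2) The group of $A_I$ is $\G$. Looking at components of highest degree we get
$P_g(A_I)=V_g\oplus k(1-g)$ from \eqref{primitive}. Since $V^\eps=0$, the
space $V_g$ is the sum of the eigenspaces of the non-trivial characters for
the conjugation action of $\G$ on $P_g(A_I)$. Hence a Hopf algebra isomorphism
restricts to an isomorphism of pairs, and the claim follows. \epf

\subsection{Parameters}

\begin{Def}
Let $I$ be a lifting ideal. For $t\in\cT$ let $\tr_I(t)$ be the trace of left
multiplication by $t$ on $A_I$, divided by $\dim A_I$. Define a linear form
$\mu_I$ on $T$ by $\mu_I(1)=0$ and, inductively for $t\in T(n)$, $n\geq1$, by
\begin{equation}\label{defmu}
\tr_I(t)=\mu_I(t)+\sum\mu_I(t')\tr_I(t''),
\end{equation}
where $t\ot1+1\ot t+\sum t'\ot t''$ is the coproduct of $t$ in the braided
Hopf algebra $T$.
\end{Def}

A trace is invariant under conjugation. Hence $\tr_I$ and $\mu_I$ vanish on
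$T^\chi$ for $\chi\neq\eps$. For any isomorphism of pairs $F$ it is clear that
\begin{equation}\label{natural}
\mu_{F^{-1}(I)}=\mu_I\circ F.
\end{equation}

\section{The trace of the regular representation}

The trace of an element of small degree is defined by means of the whole
algebra. We show that nevertheless it only depends on the relations of small
degree.

\begin{Thm}\label{comparison}
Let $I,I'$ be lifting ideals for $(\G,V)$, and let $n\geq1$ be such that
$I\cap\cT_{<n}=I'\cap\cT_{<n}$.
\begin{enumerate}
\item $\tr_I=\tr_{I'}$ on $\cT_{<n}$, $\mu_I=\mu_{I'}$ on $T_{<n}$, and
$\mu_{I'}-\mu_I=\tr_{I'}-\tr_I$ on $T(n)$.
\item If $r\in J(n)_g$ and $y\in I$ with $y-r\in\cT_{<n}$, then
$$y-(\mu_{I'}(r)-\mu_I(r))(1-g)\in I'.$$
\end{enumerate}
\end{Thm}

For the proof we need some notation and a lemma. Choose a graded complement
$C$ of $J$ in $T$ in the category $\YDG$, and let $\cC=C\ot k[\G]$. Then
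$\cT=\cC\oplus I=\cC\oplus I'$. Let $p,p':\cT\to\cC$ be the projections along
$I$ and $I'$. They are maps of $k[\G]$-bimodules, and they agree with the
projection along $\cJ$ up to terms of lower degree. Let
$$D=p'-p.$$
If we identify $A_I$ with $\cC$, then left multiplication by $t$ becomes
$c\mapsto p(tc)$. Since $g\in\G$ maps $Ch$ to $Cgh$ for all $h\in\G$,
\begin{equation}\label{trg}
\tr_I(g)=0\text{ for all }1\neq g\in\G.
\end{equation}

\begin{Lem}\label{difference}
Assume that $I\neq I'$, and let $m$ be minimal with $D(\cT(m))\neq0$. Then
\begin{enumerate}
\item $D(\cT(l))\subset\cT_{\leq l-m}$ for all $l$.
\item $D$ vanishes on $(VJ+JV)(m)$, and $D(r)\in k(1-g)$ for all
$r\in J(m)_g$.
\end{enumerate}
\end{Lem}
\pf Let $d\geq1$ be the largest integer with $D(\cT(l))\subset\cT_{\leq l-d}$
for all $l$. For $t\in\cT(l)$ let $\delta(t)\in H(l-d)$ be the image under
$\pi$ of the component of degree $l-d$ of $D(t)$. Then $\delta:\cT\to H$ is a
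non-zero map of $k[\G]$-bimodules with $\delta(\cC)=0$. Let $e$ be minimal
with $\delta(\cT(e))\neq0$. Then $\delta(J(e))\neq0$.

Let $x\in V$ and $t\in J(e-1)$. Since $I$ and $I'$ are ideals,
$$D(xt)=p'(x\,p'(t))-p(x\,p(t))=p'(x\,D(t))+D(x\,p(t)).$$
Here $D(t)\in\cT_{<e-1-d}$ because $\delta(t)=0$, and $p(t)\in\cT_{<e-1}$
because $t\in J$. Hence $D(xt)\in\cT_{<e-d}$. The same argument applies to
$tx$, and so
\begin{equation}\label{decomposable}
\delta((VJ+JV)(e))=0.
\end{equation}

Now let $r\in J(e)_g^\chi$. Since $I$ and $I'$ are coideals,
$(p\ot p)\Delta$ kills $r-p(r)$ and $(p'\ot p')\Delta$ kills $r-p'(r)$.
Therefore
\begin{align*}
(p'\ot p')\Delta(D(r))&=(p'\ot p')\Delta(r-p(r))\\
&=(D\ot p'+p\ot D)\Delta(r-p(r)).
\end{align*}
We take the components of total degree $e-d$ and apply $\pi\ot\pi$. The
element $p(r)\in\cT_{<e}$ does not contribute. By \eqref{Delta} and the
minimality of $e$ we get
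$$\Delta(\delta(r))=(\delta\ot\pi+\pi\ot\delta)\Delta(r)
=\delta(r)\ot1+g\ot\delta(r).$$
Thus $\delta(r)\in V_g^\chi+k(1-g)$ by \eqref{primitive}. If $\delta(r)\neq0$,
then $M_g^\chi\neq0$ by \eqref{decomposable}, and $V_g^\chi=0$ by Theorem
\ref{AKM}. So $\delta(r)\in k(1-g)$ in any case.

Since $0\neq\delta(J(e))\subset H(e-d)$, it follows that $e=d$. Hence $D$ is
zero in degrees $<d$ and equal to $\delta\neq0$ in degree $d$. This shows that
$d=m$ and proves both claims. \epf

We can now prove Theorem \ref{comparison}.

\pf We may assume that $I\neq I'$. By hypothesis $D$ vanishes on $\cT_{<n}$,
so $m\geq n$ in Lemma \ref{difference}.

(1) Let $t\in\cT_{<n}$. The left multiplications by $t$ on $A_{I'}$ and $A_I$
differ by the endomorphism $c\mapsto D(tc)$ of $\cC$. By Lemma
\ref{difference} (1) it lowers the degree strictly, hence its trace is zero.
The statements about $\mu$ follow from \eqref{defmu}.

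(2) By Lemma \ref{difference}, $D(r)=a(1-g)$ for some $a\in k$. Since
$p'(r)\in\cT_{<n}$, part (1) gives
$$\mu_{I'}(r)-\mu_I(r)=\tr_{I'}(p'(r))-\tr_I(p(r))=\tr_I(D(r)).$$
By \eqref{trg} this equals $a$ if $g\neq1$. Thus for all $g$
\begin{equation}\label{Dr}
D(r)=(\mu_{I'}(r)-\mu_I(r))(1-g).
\end{equation}
Finally $p'(y)=p(y)+D(y)=D(r)$, that is, $y-D(r)\in I'$. \epf

\begin{Cor}\label{unique}
Let $Q$ be a space of relations, and let $I,I'$ be lifting ideals for
$(\G,V)$. If $\mu_I=\mu_{I'}$ on $Q^0$, then $I=I'$.
\end{Cor}
\pf Otherwise let $m$ be as in Lemma \ref{difference}. Theorem
\ref{comparison} applies with $n=m$. The forms $\mu_I$ and $\mu_{I'}$ agree on
$Q_g$ for all $g\neq1$, hence $D(Q(m))=0$ by \eqref{Dr}. By Lemma
\ref{difference} (2), $D$ vanishes on $J(m)$ and therefore on $\cT(m)$, a
contradiction. \epf

\section{Liftings with prescribed parameters}

In this section we show that the parameters of degree $n$ can be changed
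freely without changing those of lower degree. We first construct lifting
ideals from linear forms.

Let $\cF$ be the group, under convolution, of all linear forms $f$ on $\cT$
with $f(1)=1$ and $f(gth)=f(t)$ for $t\in\cT$, $g,h\in\G$. By restriction its
elements correspond to the $\G$-invariant linear forms on $T$ with $f(1)=1$.
The group $\cF$ acts on $\cT$ from the right by
$$t\lh f=f(t\sw1)\,t\sw2.$$
This action commutes with left and right multiplication by $\G$, and
$t\lh f\in t+T_{<n}$ for $t\in T(n)$. We call $f$ {\em admissible} if
$J\lh f$ is an ideal of $T$. Define
$$\Theta_f(t)=f(t\sw1)\,t\sw2\,f^{-1}(t\sw3),\qquad I_f=\Theta_f(\cJ).$$
Then $\Theta_f$ is a coalgebra automorphism of $\cT$ with inverse
$\Theta_{f^{-1}}$, and $\Theta_f(t)\in t+\cT_{<n}$ for $t\in\cT(n)$.

\begin{Lem}\label{admissible}
Let $f\in\cF$ be admissible.
\begin{enumerate}
\item $I_f$ is a lifting ideal.
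\item If $L\subset J$ is a Hopf ideal of $T$ in $\YDG$, then $L\lh f$ is an
ideal of $T$.
\end{enumerate}
\end{Lem}
\pf For $s,t\in\cT$ let
$$\sigma_f(s,t)=f(s\sw1)f(t\sw1)f^{-1}(s\sw2t\sw2)=f^{-1}((s\lh f)(t\lh f)).$$
The space $\cJ\lh f=(J\lh f)\#k[\G]$ is an ideal of $\cT$, and $f^{-1}$
vanishes on it since $f^{-1}(t\lh f)=\eps(t)$. Hence $\sigma_f$ factors
through $H\ot H$. The induced form is $1$ on $\G\times\G$, hence convolution
invertible, and so $\sigma_f^{-1}$ also factors through $H\ot H$. From the
definitions we get
\begin{align*}
\Theta_f(s)\Theta_f(t)&=\Theta_f\big(\sigma_f(s\sw1,t\sw1)\,s\sw2t\sw2\,
\sigma_f^{-1}(s\sw3,t\sw3)\big),\\
(s\lh f)(t\lh f)&=\big(\sigma_f(s\sw1,t\sw1)\,s\sw2t\sw2\big)\lh f.
\end{align*}
Since $\cJ$ and $L\#k[\G]\subset\cJ$ are Hopf ideals, the first formula shows
that $I_f$ is an ideal, and the second one proves (2). Clearly $I_f$ is a
coideal with $\gr I_f=\cJ$. The bialgebra $\cT/I_f$ is pointed with group
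$\G$, hence it is a Hopf algebra. \epf

Admissible forms come from the cleft objects of Angiono and Garc\'ia Iglesias.
We use their result in the following form, see \cite[Sections 2 and 3]{AG1}
and the summary in \cite[3.3--3.6]{AG2}.

\begin{Thm}\cite{AG1}\label{AG}
The ideal $J$ is generated by a finite set
$\cG=\cG_0\sqcup\dots\sqcup\cG_\ell$ of homogeneous elements
$r\in T_{g_r}^{\chi_r}$ with the following properties.
\begin{enumerate}
\item The ideal $J_l$ generated by $\cG_{<l}=\cG_0\cup\dots\cup\cG_{l-1}$ is a
Hopf ideal, and $\cG_l$ generates a braided Hopf subalgebra $Z_l$ of
$B_l=T/J_l$.
\item Let $(\lambda_r)_{r\in\cG}$ be scalars with $\lambda_r=0$ if
$\chi_r\neq\eps$. There are recursively defined quotient $\G$-module algebras
$\cE_l$ of $T$ and $\G$-linear bijections $\gamma_l:B_l\to\cE_l$ with
$\gamma_l(1)=1$, $0\leq l\leq\ell+1$, depending only on the $\lambda_r$ with
$r\in\cG_{<l}$, such that
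$$\cE_0=T,\qquad\cE_{l+1}=\cE_l/(\gamma_l(r)-\lambda_r\mid r\in\cG_l).$$
The comultiplication of $\cT$ makes $\cE_l\#k[\G]$ a right comodule algebra
over $B_l\#k[\G]$, and $\gamma_l\ot\id$ is colinear.
\end{enumerate}
\end{Thm}

The sets $\cG_l$ are not ordered by degree, and the $\gamma_l$ involve
choices. The next lemma removes both difficulties.

\begin{Lem}\label{step}
Let $f\in\cF$ be admissible, $n\geq2$, and let $c$ be a $\G$-invariant linear
form on $J(n)$ which vanishes on $(VJ+JV)(n)$. Then there is an admissible
$f'\in\cF$ with $f'=f$ on $T_{<n}$ and $f'=f+c$ on $J(n)$.
\end{Lem}
\pf For $r\in\cG$ with $\deg r\leq n$ let $y_r=r\lh f+c(r)$, where $c(r)=0$ if
$\deg r<n$.

(a) If $t=\sum arb$ is homogeneous of degree $m$, with $a,b\in T$ and
$r\in\cG_{<l}$, then by Lemma \ref{admissible} (2)
$$t\lh f-\sum a(r\lh f)b\in(J_l\lh f)\cap T_{<m}=(J_l)_{<m}\lh f.$$
By induction on $m$, the ideal generated by the $y_r$ with $r\in\cG_{<l}$,
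$\deg r<n$, therefore contains $(J_l)_{<n}\lh f$ and $(VJ_l+J_lV)(n)\lh f$.

(b) Consider any family $(\lambda_r)$ as in Theorem \ref{AG}. Let
$p_l:T\to\cE_l$ and $\pi_l:T\to B_l$ be the projections. We use the same names
for the extensions of $p_l,\pi_l,\gamma_l$ to the smash products. Then
$e_l=\eps\gamma_l^{-1}p_l$ lies in $\cF$, and by colinearity
\begin{align}
\gamma_l^{-1}p_l(t)&=\pi_l(t\lh e_l),\label{section}\\
\gamma_l^{-1}(\gamma_l(a)\gamma_l(b))&=\sigma_l(a\sw1,b\sw1)\,a\sw2b\sw2,
\notag
\end{align}
where $\sigma_l(a,b)=\eps\gamma_l^{-1}(\gamma_l(a)\gamma_l(b))$ is $1$ on
$\G\times\G$. Hence for homogeneous $a,b\in Z_l$ we have
$\gamma_l(a)\gamma_l(b)=\gamma_l(ab+z)$, where $z\in Z_l$ has degree
$<\deg a+\deg b$. It follows by induction that for $z\in(Z_l)_{<m}$ the
element $\gamma_l(z)$ is a non-commutative polynomial in the $\gamma_l(s)$
with $s\in\cG_l$, $\deg s<m$. If $\G$ acts on $z$ by $\chi$, we can assume
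that all monomials of this polynomial have character $\chi$.

(c) We now choose the $\lambda_r$ by induction on $l$ such that
\begin{equation}\label{goal}
p_l(y_r)=0\text{ for all }r\in\cG_{<l}\text{ with }\deg r\leq n.
\end{equation}
Assume that this has been achieved for $l$, and let $e=f*e_l$. By
\eqref{section}, $p_l(t\lh f)=\gamma_l\pi_l(t\lh e)$. For $t\in(J_l)_{<n}$
this is zero by (a). Applying $\eps\gamma_l^{-1}$ we see that
\begin{equation}\label{evanishes}
(f*e_l)((J_l)_{<n})=0.
\end{equation}
Thus $e$ defines a linear form on $(B_l)_{<n}$. Let $r\in\cG_l$ be of degree
$m\leq n$. Since $Z_l$ is a subcoalgebra of $B_l$, we get
$\pi_l(r\lh e)\in\pi_l(r)+(Z_l)_{<m}$. Hence
$p_l(y_r)=\gamma_l(r)+\gamma_l(z)$ with $z\in(Z_l)_{<m}^{\chi_r}$, and by (b)
$$p_l(y_r)=\gamma_l(r)+\Psi_r(\gamma_l(s)\mid s\in\cG_l,\ \deg s<m)$$
for a polynomial $\Psi_r$ whose monomials have character $\chi_r$. Define
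$\lambda_r=-\Psi_r((\lambda_s))$ by induction on $m$, and $\lambda_r=0$ if
$\deg r>n$. If $\chi_r\neq\eps$, then every monomial of $\Psi_r$ contains some
$s$ with $\chi_s\neq\eps$, and so $\lambda_r=0$ as required. With this choice
\eqref{goal} holds for $l+1$.

(d) Now let $l=\ell+1$, so that $J_l=J$. By \eqref{section},
$\ker p_l=J\lh e_l^{-1}$, and this is a proper ideal of $T$. Let $h\in\cF$ be
equal to $f*e_l$ in degrees $<n$ and zero in degrees $\geq n$. By
\eqref{evanishes}, $h$ vanishes on the coideal $J$, hence $J\lh h=J$. Put
$f'=h*e_l^{-1}$. Then $J\lh f'=\ker p_l$, so $f'$ is admissible, and $f'=f$ on
$T_{<n}$. For $t\in J(n)$ we obtain
$$0=p_l(t\lh f')=p_l(t\lh f)+(f'-f)(t).$$
We have $p_l(t\lh f)=-c(t)$ for $t\in\cG$ of degree $n$ by \eqref{goal}, and
for $t\in(VJ+JV)(n)$ by (a). These elements span $J(n)$, and so $f'-f=c$ on
$J(n)$. \epf

\begin{Thm}\label{existence}
Let $Q$ be a minimal space of relations. Then $I\mapsto\mu_I|_{Q^0}$ is a
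bijection from the set of lifting ideals for $(\G,V)$ to $(Q^0)^*$.
\end{Thm}
\pf The map is injective by Corollary \ref{unique}. Let $w\in(Q^0)^*$. Since
$Q$ is finite-dimensional, it suffices to find for each $n\geq2$ an admissible
$f$ with $\mu_{I_f}=w$ on $Q^0_{<n}$. For $n=2$ take $f=\eps$. Given $f$ for
$n$, let $c$ be $\mu_{I_f}-w$ on $Q^0(n)$, and zero on the other components
$Q(n)_g^\chi$ and on $(VJ+JV)(n)$. Let $f'$ be as in Lemma \ref{step}.

Then $\Theta_{f'}=\Theta_f$ on $\cT_{<n}$, hence
$I_{f'}\cap\cT_{<n}=I_f\cap\cT_{<n}$. Moreover $(f')^{-1}=f^{-1}-c$ on $J(n)$,
and \eqref{Delta} gives
$$\Theta_{f'}(r)=\Theta_f(r)+c(r)(1-g)\text{ for all }r\in J(n)_g.$$
We compare this with Theorem \ref{comparison} (2) for $y=\Theta_f(r)$. Since
$I_{f'}\cap k[\G]=0$, we get $\mu_{I_{f'}}=\mu_{I_f}-c=w$ on $Q^0(n)$. In
lower degrees $\mu_{I_{f'}}=\mu_{I_f}$ by Theorem \ref{comparison} (1). \epf

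\section{Diagram automorphisms and root vectors}\label{sectionCartan}

\subsection{The parameters of $u(\D,\lambda,\mu)$}

Let $\D=\D(\G,(g_i),(\chi_i),(a_{ij}))$, $1\leq i,j\leq\theta$, be a datum of
finite Cartan type. Thus $q_{ij}=\chi_j(g_i)$ satisfies $q_{ii}\neq1$ and
$q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. Let $V$ have the basis
$x_i\in V_{g_i}^{\chi_i}$. We assume:
\begin{itemize}
\item[(C1)] The order of each $q_{ii}$ is odd. It is prime to $3$ in
components of type $G_2$, and different from $3$ in components of type $B$,
$C$ or $F_4$.
\item[(C2)] The pairs $(g_i,\chi_i)$, $1\leq i\leq\theta$, are distinct.
\end{itemize}
The order of $q_{ii}$ is constant on each connected component $K$ of the
Dynkin diagram, and we denote it by $N$ when $K$ is understood. If
$(g_i,\chi_i)=(g_j,\chi_j)$ with $i\neq j$, then
$q_{ii}^2=q_{ii}^{a_{ij}}=q_{ii}^{a_{ji}}$, and $i,j$ have the same neighbours
among the other vertices. Hence (C2) can only fail in a component of type
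$A_2$ with $N=3$.

We recall the construction of \cite[Introduction, Sections 2 and 5]{AS2}.
Let $V_K$ be the span of the $x_i$, $i\in K$, and let $S_K$ be the Hopf ideal
of $T(V_K)$ generated by the Serre elements $\ad_c(x_i)^{1-a_{ij}}(x_j)$,
$i\neq j$ in $K$. A reduced decomposition of the longest element $w_0$ of the
Weyl group of $K$ determines root vectors $x_\alpha=b_\alpha(x)$. Here
$b_\alpha$ is a bracketing of a word in the letters $i\in K$ which represents
Lusztig's root vector, and $b(x)$ denotes the iterated braided commutator of
the $x_i$ given by a bracketing $b$. The ideal $J$ is generated by the Serre
elements, the $[x_i,x_j]_c$ with $i,j$ in different components (written
$i\not\sim j$), and the $x_\alpha^N$.

The ordered monomials $z^a$ in the $x_\alpha^N$ form a basis of a braided Hopf
subalgebra of $T(V_K)/S_K$. Let $h^a\in\G$ be the degree of $z^a$, and write
the coproduct of $z^a$, $a\neq0$, as
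$z^a\ot1+1\ot z^a+\sum_{b,c\neq0}t^a_{bc}z^b\ot z^c$. Let $(\mu_\alpha)$ be a
family of root vector parameters, that is, $\mu_\alpha=0$ if $g_\alpha^N=1$ or
$\chi_\alpha^N\neq\eps$. It extends uniquely to a family $(\mu_a)_{a\neq0}$
with $\mu_a=0$ for $h^a=1$ such that
\begin{equation}\label{ua}
u^a=\mu_a(1-h^a)+\sum_{b,c\neq0}t^a_{bc}\,\mu_bu^c
\end{equation}
defines an algebra map $z^a\mapsto u^a\in k[\G]$. Then $u(\D,\lambda,\mu)=A_I$
for the lifting ideal $I$ given by the Serre relations, the relations
$z^a=u^a$, and
$$[x_i,x_j]_c=\lambda_{ij}(1-g_ig_j),\quad i\not\sim j.$$
Here $\lambda_{ij}=0$ if $g_ig_j=1$ or $\chi_i\chi_j\neq\eps$, and
$\lambda_{ji}=-q_{ji}\lambda_{ij}$.

\begin{Lem}\label{ASparameters}
For this ideal, $\mu_I(S_K)=0$, $\mu_I([x_i,x_j]_c)=\lambda_{ij}$ for
$i\not\sim j$, and $\mu_I(z^a)=\mu_a$. In particular
$\mu_I(x_\alpha^N)=\mu_\alpha$.
\end{Lem}
\pf The form $\tr_I$ vanishes on the graded coideal $S_K$, hence so does
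$\mu_I$, by induction from \eqref{defmu}. For $i\not\sim j$ the element
$[x_i,x_j]_c$ is primitive, and its trace is $\lambda_{ij}$ by \eqref{trg}.
Applying $\tr_I$ to \eqref{ua} gives
$\tr_I(z^a)=\mu_a+\sum t^a_{bc}\,\mu_b\tr_I(z^c)$, which is the recursion
\eqref{defmu}. \epf

\subsection{Symmetric relations}\label{choices}

For each connected type we fix once and for all a numbering of the vertices, a
reduced decomposition of $w_0$ and bracketings $b_\alpha$. We assume that each
component of $\D$ is an interval of $\{1,\dots,\theta\}$ numbered in this
order. The choices are arbitrary except in the following cases.

In type $A_n$ we make the choices of \cite{AS3}. For
$\alpha=\alpha_i+\dots+\alpha_{j-1}$ the root vector $x_{ij}$ and the reverse
root vector $x_{ji}$ are given by
$$b_\alpha=[i,[i+1,[\dots,j-1]]],\qquad b^*_\alpha=[j-1,[j-2,[\dots,i]]].$$

In types $D_n$, $n\geq4$, and $E_6$ let $K_+$ and $K_-$ be the sets of
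vertices of even and of odd distance from the branch point. Let $c_\pm$ be the
product of the commuting simple reflections in $K_\pm$. The Coxeter number $h$
is even, and we use the reduced decomposition $w_0=(c_+c_-)^{h/2}$, see
\cite[Ch.~V, \S6, Exercise 2]{B}. Let $v^2=q_{ii}$, $v^N=1$. Let $U^+$ be the
algebra with generators $E_i$, $i\in K$, and the Serre relations for the
braiding $(v^{a_{ij}})$, the positive part of the quantum group of \cite{DK}.
We normalize Lusztig's automorphisms $\sT_i$ so that $\sT_i(E_j)=E_j$ if
$a_{ij}=0$, and
$$\sT_i(E_j)=[E_i,E_j]_c=E_iE_j-v^{-1}E_jE_i,\quad\sT_i\sT_j(E_i)=E_j
\quad\text{if }a_{ij}=-1.$$
We choose $b_\alpha$ such that $b_\alpha(E)$ is exactly Lusztig's root vector
$E_\alpha$. To see that this is possible, let $w\neq1$ and $w(\alpha_i)>0$.
Choose $j$ with $w(\alpha_j)<0$, and write $w=w'w''$, where $w''$ lies in the
parabolic subgroup of $\{i,j\}$ and $w'$ is shortest in its coset. Then
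$\sT_{w''}(E_i)$ is $E_i$, $E_j$ or $[E_j,E_i]_c$. Since $\sT_{w'}$ preserves
braided commutators, induction on the length shows that $\sT_w(E_i)$ is the
value of a bracketing.

For a bracketing $b$ of a word $(i_1,\dots,i_m)$ in a component $K$ we define
$$\tau(b)=\prod_{r<s,\ i_r>i_s}q_{i_ri_s}^N,\qquad z(b)=\tau(b)^{-1}b(x)^N.$$

\begin{Lem}\label{DE}
Let $K$ be of type $D_n$ or $E_6$, and let $\rho$ be an automorphism of its
diagram. Let $\rho b$ be the bracketing obtained by applying $\rho$ to the
letters of $b$. Then $z(\rho b_\alpha)\equiv z(b_{\rho(\alpha)})$ modulo $S_K$
for all positive roots $\alpha$ of $K$.
\end{Lem}
\pf Let $\sT_\pm=\prod_{i\in K_\pm}\sT_i$. The positive roots and their root
vectors are
$$\alpha=c_+c_-c_+\cdots(\alpha_i),\qquad E_\alpha=\sT_+\sT_-\sT_+\cdots(E_i),$$
with $m$ factors, $0\leq m<h$, where $i\in K_+$ for even $m$ and $i\in K_-$
for odd $m$. Since $\rho$ fixes the branch point, it preserves $K_\pm$. Hence
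it commutes with $c_\pm$, and the corresponding automorphism of the quantum
group commutes with $\sT_\pm$. Thus $\rho(E_\alpha)=E_{\rho(\alpha)}$, that
is, $(\rho b_\alpha)(E)=b_{\rho(\alpha)}(E)$.

It remains to show that $z(b)$ modulo $S_K$ only depends on $b(E)$. We twist
as in \cite[Lemma 1.2]{AS2}. Let $\omega$ be the bicharacter of the root
lattice with $\omega(\alpha_i,\alpha_j)=q_{ij}v^{-a_{ij}}$ for $i>j$, and
$\omega(\alpha_i,\alpha_j)=1$ for $i\leq j$. Then
$\omega(\beta,\gamma)\omega(\gamma,\beta)^{-1}
=\chi_\gamma(g_\beta)v^{-(\beta,\gamma)}$. For $y,y'\in U^+$ of degrees
$\beta,\gamma$ put $y\circ y'=\omega(\beta,\gamma)yy'$. Then
$$y\circ y'-\chi_\gamma(g_\beta)\,y'\circ y
=\omega(\beta,\gamma)(yy'-v^{(\beta,\gamma)}y'y).$$
Hence $x_i\mapsto E_i$ defines an algebra isomorphism
$T(V_K)/S_K\to(U^+,\circ)$. It maps $b(x)$ to $\omega(b)\,b(E)$, where
$\omega(b)=\prod_{r<s}\omega(\alpha_{i_r},\alpha_{i_s})$. Since $v^N=1$ we
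have $\omega(b)^N=\tau(b)$. So $z(b)$ is mapped to the $N$-th power of $b(E)$
in $(U^+,\circ)$. \epf

\begin{Def}\label{defxi}
For a positive root $\alpha$ of the component $K$ let
$$y_\alpha=\begin{cases}
\frac12\big(z(b_\alpha)+(-1)^{\het(\alpha)-1}z(b_\alpha^*)\big),
&\text{ if $K$ is of type $A$},\\
z(b_\alpha),&\text{ otherwise},
\end{cases}$$
and let $\xi_\alpha=\mu_I(y_\alpha)$, where $A_I=u(\D,\lambda,\mu)$.
\end{Def}

In type $A$ write $\tau_{ij}=\tau(b_\alpha^*)=\prod_{i\leq l<m<j}q_{ml}^N$. By
\cite[Theorem 3.1]{AS3}, $x_{ji}^N-(-1)^{j-i-1}\tau_{ij}x_{ij}^N$ is modulo
$S_K$ a linear combination of products of $N$-th powers of root vectors of
smaller height. Hence the $y_\alpha$ can replace the $x_\alpha^N$ as
generators of $J$.

\begin{Lem}\label{formulaxi}
If $K$ is not of type $A$, then $\xi_\alpha=\tau(b_\alpha)^{-1}\mu_\alpha$.

Let $K=\{1,\dots,n\}$ be of type $A_n$, and index the root
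$\alpha_i+\dots+\alpha_{j-1}$ by $ij$. Let $\kappa=(q_{11}-1)^N$, view
$(\mu_{ij})$ as a strictly upper triangular matrix of size $n+1$, and let
$Y=(1-\kappa(\mu_{ij}))^{-1}$. Let $Y_0$ arise from $Y$ by replacing the
entries with $i<j$, $g_{ij}^N\neq1$ by zero. Then
$$\xi_{ij}=\tfrac12\big(\mu_{ij}+\kappa^{-1}(YY_0^{-1})_{ij}\big)
\text{ for all }i<j.$$
\end{Lem}
\pf The first claim follows from Lemma \ref{ASparameters}. By the same lemma
we may assume for the second one that $\D$ is connected, since $x_{ji}^N$ lies
in the span of the $z^a$.

Let $m=(m_{ij})$ be any family with $m_{ij}=0$ if $\chi_{ij}^N\neq\eps$. In
\cite[Section 2.2]{AS3} elements of $k[\G]$ are defined by
$$u_{ij}(m)=m_{ij}(1-g_{ij}^N)+\kappa\sum_{i<p<j}m_{ip}u_{pj}(m),$$
and the normalization $\nu(m)$ is the family of root vector parameters with
the same $u_{ij}$. Put $X(m)=1-\kappa(m_{ij})$ and $U=1+\kappa(u_{ij}(m))$.
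The recursion says that $(X(m)U)_{ij}=X(m)_{ij}\,g_{ij}^N$. If $U_1$ is the
matrix of the coefficients of $1\in\G$ in $U$, we get $X(m)U_1=X(m)_0$, and in
the same way $X(\nu(m))U_1=1$. Hence
\begin{equation}\label{nu}
X(\nu(m))=X(m)_0^{-1}X(m).
\end{equation}

Let $\tilde\imath=n+2-i$. For upper triangular matrices $Z$ with $Z_{ij}=0$ if
$\chi_{ij}^N\neq\eps$, define $Z^\sigma$ by
$(Z^\sigma)_{\tilde\jmath\,\tilde\imath}=(-1)^{j-i}\tau_{ij}Z_{ij}$. This
operation reverses products, because
$\tau_{ij}=\tau_{ip}\tau_{pj}\chi_{ip}^N(g_{pj})$. Moreover
$(Z_0)^\sigma=(Z^\sigma)_0$, where the right hand side refers to the datum
$\D^\sigma$ with the reversed numbering. The family $\sigma^{\D}(\mu)$ of
\cite[Section 4]{AS3} is given by $X(\sigma^{\D}(\mu))=Y^\sigma$, as one sees
by expanding $Y$ in a geometric series. Let $\mu'$ be its normalization for
$\D^\sigma$. Then $X(\mu')=(YY_0^{-1})^\sigma$ by \eqref{nu}.

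By \cite[Lemma 2.4 and Corollary 4.4]{AS3} the renumbering of the generators
is an isomorphism $u(\D^\sigma,\mu')\to u(\D,\mu)$ which maps the root vector
with index $\tilde\jmath\,\tilde\imath$ to $x_{ji}$. Hence by \eqref{natural}
and Lemma \ref{ASparameters}
$$\mu_I(x_{ji}^N)=\mu'_{\tilde\jmath\,\tilde\imath}
=(-1)^{j-i-1}\tau_{ij}\,\kappa^{-1}(YY_0^{-1})_{ij},$$
and the formula follows. \epf

For example $\xi_{i,i+1}=\mu_{i,i+1}$, and
$\xi_{13}=\mu_{13}+\frac{\kappa}{2}\mu_{12}\mu_{23}$ if $g_{13}^N\neq1$.

\medskip

Let $\D'$ be a second datum of rank $\theta$ satisfying (C1) and (C2). By
(C2) the isomorphisms of pairs $F:(\G',V')\to(\G,V)$ are given by
$F(x_i')=s_ix_{\rho(i)}$, where $s\in(k^\times)^\theta$,
$\rho\in\mathbb S_\theta$, and the group isomorphism $\varphi$ satisfies
\begin{equation}\label{data}
\varphi(g_i')=g_{\rho(i)},\quad\chi_i'=\chi_{\rho(i)}\varphi
\quad\text{for all }i.
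\end{equation}
Then $q'_{ij}=q_{\rho(i)\rho(j)}$. By (C1) the braiding determines the Cartan
matrix, so $\rho$ is an isomorphism of Dynkin diagrams. For a positive root
$\alpha=\sum_im_i\alpha_i$ of a component $K'$ of $\D'$ we define
$$s_\alpha=\prod_is_i^{m_i},\qquad
\tau_\rho(\alpha)=\prod_{i<j,\ \rho(i)>\rho(j)}q_{\rho(i)\rho(j)}^{Nm_im_j}.$$
Let $\sg_\rho(\alpha)=(-1)^{\het(\alpha)-1}$ if $K'$ is of type $A$ and $\rho$
reverses its order, and $\sg_\rho(\alpha)=1$ in all other cases.

\begin{Thm}\label{monomial}
$F(y'_\alpha)\equiv\sg_\rho(\alpha)\,\tau_\rho(\alpha)\,s_\alpha^N\,
y_{\rho(\alpha)}$ modulo $S_{\rho(K')}$.
\end{Thm}
\pf Let $b$ be a bracketing of degree $\alpha$, and write $\tau',z'$ for
$\tau,z$ formed with $\D'$. Then
$F(z'(b))=s_\alpha^N\,\tau(\rho b)\tau'(b)^{-1}z(\rho b)$. Consider two
positions of the word of $b$ which carry letters $i<j$. If $\rho(i)<\rho(j)$,
they contribute $1$ to $\tau(\rho b)\tau'(b)^{-1}$. If $\rho(i)>\rho(j)$, they
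contribute $(q'_{ij})^N$ when $i$ comes first, and
$(q'_{ji})^{-N}=(q'_{ij})^N$ when $j$ comes first. Hence
$$F(z'(b))=\tau_\rho(\alpha)\,s_\alpha^N\,z(\rho b).$$
If $\rho$ preserves the order of $K'$, then it maps the chosen bracketings for
$\alpha$ to those for $\rho(\alpha)$, and we are done. Otherwise $K'$ is of
type $A$, $D$ or $E_6$. In type $A$ we have
$\rho b_\alpha=b^*_{\rho(\alpha)}$ and $\rho b^*_\alpha=b_{\rho(\alpha)}$,
which gives the sign. In types $D$ and $E_6$ the claim follows from Lemma
\ref{DE}. \epf

\section{Isomorphisms and automorphisms}

\begin{Thm}\label{main}
Let $\G$ be a finite abelian group and $V\in\YDG$ with
$\dim\mathfrak B(V)<\infty$.
\begin{enumerate}
\item Let $I$ be a lifting ideal for $(\G,V)$. Let $I'$ be a lifting ideal and
$Q$ any space of relations for another pair $(\G',V')$. Then the Hopf algebra
isomorphisms $A_{I'}\to A_I$ correspond bijectively to the isomorphisms of
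pairs $F:(\G',V')\to(\G,V)$ with
$$\mu_{I'}(r)=\mu_I(F(r))\text{ for all }r\in Q^0.$$
For such $F$ this equality holds for all $r\in T(V')$.
\item There is a bijection $w\mapsto I(w)$ from the vector space $W(\G,V)$ to
the set of lifting ideals for $(\G,V)$ such that the Hopf algebras
$A(w)=A_{I(w)}$ satisfy
$$\Isom(A(w'),A(w))=\{F\in\Aut(\G,V)\mid w'=w\circ F\}.$$
\end{enumerate}
\end{Thm}
\pf (1) By Lemma \ref{known} we have to decide when $I'=F^{-1}(I)$. Both are
lifting ideals for $(\G',V')$, and the claim follows from \eqref{natural} and
Corollary \ref{unique}.

(2) The subgroup $L=\prod_{g,\chi}\GL(V_g^\chi)$ has finite index in
$\Aut(\G,V)$. Hence the rational representation of $\Aut(\G,V)$ on $J(n)$ is
completely reducible. Let $Q(n)$ be a stable complement of $(VJ+JV)(n)$. The
action of $\G$ on $T$, and the action of $\widehat\G$ which defines the
$\G$-grading, are given by elements of $L$. Therefore $Q=\bigoplus_nQ(n)$ is a
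Yetter-Drinfeld submodule. It is a minimal space of relations, and
$Q^0\to M^0$ is an isomorphism of $\Aut(\G,V)$-modules, by which we identify
$W(\G,V)$ with $(Q^0)^*$.

By Theorem \ref{existence} there is for each $w$ exactly one lifting ideal
$I(w)$ with $\mu_{I(w)}|_{Q^0}=w$, and every lifting ideal arises in this way.
Since $F(Q^0)=Q^0$, the condition in (1) becomes $w'=w\circ F$. \epf

\begin{Thm}\label{Cartaniso}
Let $\D,\D'$ be data of finite Cartan type of rank $\theta$ satisfying
\textup{(C1)} and \textup{(C2)}, with root vectors chosen as in Section
\ref{choices}. Let $\xi,\xi'$ be computed from $\mu,\mu'$ by Lemma
\ref{formulaxi}. A Hopf algebra isomorphism
$u(\D',\lambda',\mu')\to u(\D,\lambda,\mu)$ is the same as a map
$x'_i\mapsto s_ix_{\rho(i)}$, $g\mapsto\varphi(g)$, where $\varphi:\G'\to\G$
is a group isomorphism, $\rho\in\mathbb S_\theta$, $s\in(k^\times)^\theta$,
and
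\begin{itemize}
\item[(a)] $\varphi(g_i')=g_{\rho(i)}$ and $\chi_i'=\chi_{\rho(i)}\varphi$ for
all $i$,
\item[(b)] $\lambda'_{ij}=s_is_j\lambda_{\rho(i)\rho(j)}$ for all
$i\not\sim j$,
\item[(c)] $\xi'_\alpha=\sg_\rho(\alpha)\,\tau_\rho(\alpha)\,s_\alpha^N\,
\xi_{\rho(\alpha)}$ for all positive roots $\alpha$.
\end{itemize}
\end{Thm}
\pf By \eqref{data}, condition (a) describes the isomorphisms of pairs $F$. We
apply Theorem \ref{main} (1) to the space of relations spanned by the Serre
elements, the $[x'_i,x'_j]_c$ with $i\not\sim j$, and the $y'_\alpha$. By
Lemma \ref{ASparameters} the equality $\mu_{I'}(r)=\mu_I(F(r))$ reads $0=0$
for the Serre elements, and it is (b) for the commutators. By Theorem
\ref{monomial} it is (c) for the $y'_\alpha$. \epf

For instance, let $\D$ be of type $D_n$, and let $\rho$ interchange the end
vertices $n-1$ and $n$. Then (c) says that
$\xi'_\alpha=q_{n,n-1}^Ns_\alpha^N\xi_\alpha$ if both $\alpha_{n-1}$ and
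$\alpha_n$ occur in $\alpha$, and that
$\xi'_\alpha=s_\alpha^N\xi_{\rho(\alpha)}$ otherwise.

\medskip

Theorem \ref{main} also applies when (C2) fails. Let $\G=\langle g\rangle$ be
of order $9$, let $\chi(g)$ have order $3$, and let $V=V_g^\chi$ have the
basis $x_1,x_2$. This is a datum of type $A_2$ with $N=3$, and
$\Aut(\G,V)=\GL(V)$. The relations of degree $3$ are
$$x_1^3,\quad x_1^2x_2+x_1x_2x_1+x_2x_1^2,\quad
x_2^2x_1+x_2x_1x_2+x_1x_2^2,\quad x_2^3,$$
and they span the symmetric tensors. The remaining relation $[x_1,x_2]_c^3$ is
not a consequence of them, by \cite[Theorem 2.6]{AS2}. Hence
$M^0=M\cong S^3V\oplus\det^3$. The Hopf algebras $A(w)$, of dimension $3^5$,
are thus indexed by a binary cubic form $f$ and a scalar $c$, and
$F\in\GL(V)$ acts by $(f,c)\mapsto(f\circ F,\det(F)^3c)$. The forms $0$, $X^3$
and $X^2Y$ have stabilizers with arbitrary determinant, so each of them gives
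two isomorphism classes, $c=0$ and $c=1$. The stabilizer of $X^3+Y^3$ consists
of the $18$ monomial matrices whose non-zero entries are cube roots of unity.
So the other classes are given by $(X^3+Y^3,c)$, with $c$ determined up to
sign. Since $A(0)$ has automorphism group $\GL(V)$, this datum has to be
excluded from \cite[Theorem 5.1]{AS3}.

\medskip

Combining Theorem \ref{main} with Lemma \ref{known} we obtain the
classification up to isomorphism.

\begin{Cor}
The isomorphism classes of finite-dimensional pointed Hopf algebras with
abelian group correspond bijectively to the elements of
$$\bigsqcup_{(\G,V)}W(\G,V)/\Aut(\G,V),$$
where $(\G,V)$ runs over representatives of the isomorphism classes of pairs.
The group of Hopf algebra automorphisms of $A(w)$ is the stabilizer of $w$.
\epf\end{Cor}

Finally, the sufficient conditions of \cite[Corollaries 5.3 and 5.5]{AS3} can
be replaced by exact criteria.

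\begin{Cor}
Assume that $\dim V_g^\chi\leq1$ for all $g,\chi$, and let $\theta=\dim V$.
Let $r_1,\dots,r_m$ be a $\mathbb Z^\theta$-homogeneous basis of $M^0$, with
degrees $\beta_1,\dots,\beta_m$.
\begin{enumerate}
\item The $A(w)$ fall into finitely many isomorphism classes if and only if
$\beta_1,\dots,\beta_m$ are linearly independent.
\item The automorphism group of $A(w)$ has dimension
$\theta-\operatorname{rank}\{\beta_j\mid w(r_j)\neq0\}$. In particular it is
finite if and only if these $\beta_j$ span $\mathbb Q^\theta$.
\end{enumerate}
\end{Cor}
\pf The torus $(k^\times)^\theta$ has finite index in $\Aut(\G,V)$, and $s$
multiplies $w(r_j)$ by $s_{\beta_j}$. This gives (2). If the $\beta_j$ are
independent, then the orbit of $w$ under the torus only depends on
$\{j\mid w(r_j)\neq0\}$. If $\sum_jn_j\beta_j=0$ is a non-trivial integral
relation, then $\prod_jw(r_j)^{n_j}$ is an invariant of the torus which takes
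infinitely many values. \epf

\end{document}
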